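\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\bar t}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{$\cN=(2,2)$ holography for AdS$_3$\\ with general orbifold group and flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study type IIB strings on ${\rm AdS}_3\times({\rm S}^3\times X)/G$ with $k\geq2$ units of NS-NS flux, where $X$ is $\mathbb{T}^4$ or K3 and $G$ is any finite group of holomorphic isometries of $X$. We show that $\cN=(2,2)$ supersymmetry is preserved for every $k$. We find the complete single-string BPS spectrum, and the short-string elliptic genus up to conformal weight $(k-1)/4$. Apart from the usual gaps, both agree with the symmetric orbifold of $X/G$ if $k\equiv1$ modulo the order with which $G$ acts on the holomorphic two-form. In the absence of discrete torsion we classify all other cases in which the BPS spectrum is that of a symmetric orbifold. In particular, the known dihedral backgrounds remain supersymmetric at even $k$, but no symmetric orbifold of a compact CFT then reproduces their BPS spectrum.
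\end{abstract}

\section{Introduction}

The ${\rm AdS}_3/{\rm CFT}_2$ correspondence \cite{Mal} is best understood for ${\rm AdS}_3\times{\rm S}^3\times X$ with $X=\mathbb{T}^4$ or K3, where the dual theory lies on the moduli space of the symmetric orbifold of $X$. Examples with $\cN=(2,2)$ supersymmetry were proposed by Datta, Eberhardt and Gaberdiel \cite{DEG}. They divided ${\rm S}^3\times\mathbb{T}^4$ by a dihedral group $G$, and matched the BPS spectrum and the supergravity elliptic genus with those of the symmetric orbifold of $\mathbb{T}^4/G$. Their world-sheet calculation was done at large NS-NS flux $k$ and in the unflowed sector. It required $k$ to be odd, and they argued that even $k$ breaks supersymmetry.

The proposal has since been developed in two directions. Eberhardt \cite{Eb} treated the smooth quotients, for which $X/G$ is an Enriques or hyperelliptic surface, and a brane realisation of these was given in \cite{AJZ}. Gaberdiel and Mann \cite{GM}, building on \cite{EGG}, matched the entire spectrum of the dihedral models at $k=1$. For $k>1$ they described the long strings, and remarked that these suggest supersymmetry for all $k$, in conflict with \cite{DEG}. The short strings, which carry the BPS states, were not analysed there. More recently, the elliptic genus of the unorbifolded K3 background was computed from the world-sheet \cite{EGMR}. To our knowledge it has remained open which groups $G$ lead to dualities of this kind, and what the correct condition on the flux is.

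In this paper we answer both questions at the level of protected quantities. Let $G$ be any finite group of holomorphic isometries of $X$, acting with order $n$ on the holomorphic two-form, and let $k\geq2$. We show the following.
\begin{itemize}
\item The background has $\cN=(2,2)$ supersymmetry for every $k$, as suspected in \cite{GM}.
\item The BPS spectrum can be found in all twisted and spectrally flowed sectors. The short-string elliptic genus can be found for all weights $h\leq(k-1)/4$, which includes everything below the long-string continuum. For $k\equiv1$ mod $n$ both match the symmetric orbifold of $X/G$, up to the gaps that are familiar from the parent background. This extends the dualities of \cite{DEG,Eb} to all $G$, and their tests to finite $k$.
\item For other $k$ the twisted sectors are displaced. Without discrete torsion we give a necessary and sufficient condition for the result to be the BPS spectrum of some symmetric orbifold.
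\end{itemize}
We work at string tree level, and take the spectrum of the ${\rm SL}(2,\mathbb{R})$ WZW model \cite{MO} and the no-ghost theorem \cite{Pol} as given. The dualities themselves remain conjectures. Our treatment of the BPS states follows the idea of \cite{AGS} to relate spacetime chiral states to world-sheet chiral states.

Section~\ref{sec:quot} introduces the backgrounds and states the flux condition. Sections~\ref{sec:bps} and \ref{sec:eg} contain the BPS spectrum and the elliptic genus of the CFT, and Section~\ref{sec:string} derives their counterparts in string theory. The flux condition is established in Section~\ref{sec:flux}, and Section~\ref{sec:concl} contains our conclusions. Two longer calculations are placed in appendices.

\section{Quotients of ${\rm AdS}_3\times{\rm S}^3\times X$}\label{sec:quot}

\subsection{The example of $\mathbb{T}^4/\Z_3$}\label{sec:ex}

Let $\omega=e^{2\pi i/3}$, and let $\Z_3$ act on $X=(\mathbb{C}/(\Z+\omega\Z))^2$ by multiplying both coordinates by $\omega$. The holomorphic two-form is not invariant, and supersymmetry requires a compensating rotation of ${\rm S}^3$. The untwisted sector of the CFT $X/\Z_3$ has the Hodge numbers $h_{0,0}=h_{2,2}=1$ and $h_{1,1}=4$. The nine fixed points add $h_{2/3,2/3}=h_{4/3,4/3}=9$.

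We shall find that string theory reproduces these numbers for $k\equiv1$ mod $3$. For $k\equiv2$ the twisted states appear instead in degrees $\frac13$ and $\frac53$, and for $k\equiv0$ in degrees $1$ and $2$. All three backgrounds are supersymmetric, but only the first has the spectrum of a symmetric orbifold.

\subsection{General groups}

Let $X$ be a smooth K3 surface or complex two-torus, with a Ricci-flat K\"ahler metric and vanishing $B$-field. Let $G$ be a finite group of holomorphic isometries. An element $g$ multiplies the holomorphic two-form by
\begin{equation}
\zeta_g=e^{2\pi i\theta_g}\ ,\qquad 0\leq\theta_g<1\ .
\end{equation}
We call the kernel of this character $G_0$, so that $G/G_0\cong\Z_n$. On ${\rm S}^3$ we let $g$ act by a rotation through $2\pi\theta_g$ that fixes a great circle. Discrete torsion \cite{Vafa} is allowed, provided that the same phases are used in the string theory and in the CFT. The dihedral models of \cite{DEG} have $n=2$, while in \cite{Eb} the group acts freely on $X$.

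The chiral primaries of the CFT $X/G$ are counted by
\begin{equation}
P(t,\bt)=\sum_{p,\bar p}h_{p,\bar p}\,t^p\,\bt^{\bar p}=\sum_\theta P_\theta(t,\bt)\ ,
\end{equation}
where $P_\theta$ comes from the sectors with $\theta_g=\theta$ and contains the terms with $p,\bar p\in\Z+\theta$. We write $n_*$ for the least common denominator of the degrees that occur. It divides $n$.

\subsection{The role of the flux}

For $\theta\neq0$ let $\theta_k$ be the number in $(0,1]$ that equals $k\theta$ modulo $1$, and for $\theta=0$ put $\theta_k=0$. We call $\theta$ \emph{resonant} if $\theta_k=1$. As we shall see, the string spectrum is governed not by $P$ but by
\begin{equation}\label{Pk}
P^{(k)}(t,\bt)=\sum_\theta(t\bt)^{\theta_k-\theta}P_\theta(t,\bt)\ .
\end{equation}
This depends only on $k$ mod $n_*$, and it equals $P$ if $k\equiv1$ mod $n_*$.

To state the converse, let $X'$ be the minimal resolution of $X/G_0$. It is again a torus or a K3 surface, and $\Z_n$ acts on it. Suppose that there is no discrete torsion, and let $k$ become large within a fixed class modulo $n$. We shall show that the BPS spectrum is that of the symmetric orbifold of some compact CFT if and only if
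\begin{equation}\label{crit}
\begin{aligned}
&\text{(i)}&&k\equiv1\ \text{mod}\ n_*\ ,\quad\text{or}\\
&\text{(ii)}&&\gcd(k,n_*)=1\ \text{and no element of $\Z_n$ has an isolated fixed point on $X'$}\ .
\end{aligned}
\end{equation}
In both cases $P^{(k)}=P$, so that the seed theory may be taken to be $X/G$.

\section{BPS spectrum of the CFT}\label{sec:bps}

\subsection{The seed theory}

Let $\cH_g$ be the $g$-twisted R-R sector of the sigma model on $X$. We denote the R-charges by $J,\bar J$ and put $N=L_0-\frac14$. The $\cN=4$ algebra contains a current $\Omega$ with $J=2$, which generates one unit of spectral flow and on which $f\in G$ acts by $\zeta_f$. Its monodromy shows that $J,\bar J\in\Z+\theta_g$ on $\cH_g$. A ground state with charges $(a,\bar a)$ has $|a|,|\bar a|\leq1$, and gives a chiral primary of degree $(a+1,\bar a+1)$. In particular,
\begin{equation}\label{arange}
a,\bar a\in\{\theta_g-1,\theta_g\}\qquad\text{for }\theta_g\neq0\ .
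\end{equation}
Without discrete torsion, the $G$-invariant ground states form the orbifold cohomology \cite{Zas}. A fixed component of $g$, divided by its stabiliser in the centraliser of $g$, contributes its cohomology with both degrees shifted by the age. The age is $\alpha_1+\alpha_2$ if $g$ has eigenvalues $e^{2\pi i\alpha_i}$ there, with $0\leq\alpha_i<1$.

\subsection{The symmetric orbifold}

We denote the spacetime conformal weights by $h,\bar h$ and the spacetime R-charges by $2m,2\bar m$. The single-particle states of cycle length $r$ come from the R-R states of the seed with $N-\bar N\in r\Z$ \cite{DMVV}. After flowing to the NS sector, the right-movers are chiral if $\bar N=0$. Then $N=r\beta$ with $\beta\in\Z_{\geq0}$, and
\begin{equation}\label{dict}
h-m=\beta\ ,\qquad 2m=r+J\ ,\qquad 2\bar h=2\bar m=r+\bar J\ .
\end{equation}
The chiral-chiral states are those with $\beta=0$. Counted with $t^{2h}\bt^{2\bar h}$, and including the vacuum, they give
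\begin{equation}\label{symcc}
P(t,\bt)\sum_{r\geq1}(t\bt)^{r-1}\ .
\end{equation}

The antichiral-chiral states have $h=-m$, so that $\beta=2h$ and $J=-\beta-r$. Since $J$ is an integer, $g\in G_0$. Applying $\Omega^\beta$ preserves $N-J^2/4$, and hence produces a ground state of $\cH_g$ with charge $a=\beta-r$. These states are thus labelled by $r\geq1$, a conjugacy class $[g]\subset G_0$, and a ground state $v\in\cH_g$ with
\begin{equation}\label{symac}
f\,v=\zeta_f^{\,r+a}\,v\quad\text{whenever }fg=gf\ ,\qquad(2h,2\bar h)=(r+a,r+\bar a)\ .
\end{equation}
The remaining BPS states are the conjugates of these two families.

\section{Elliptic genus of the CFT}\label{sec:eg}

\subsection{The seed theory}

For commuting $g$ and $f$ let
\begin{equation}
\phi_{g,f}(q,A)={\rm Tr}_{\cH_g}\,f\,(-1)^{J-\bar J}q^N\bar q^{\bar N}A^J\ ,\qquad
\phi=\frac1{|G|}\sum_{gf=fg}\phi_{g,f}=\sum_{N,l}c(N,l)\,q^NA^l\ ,
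\end{equation}
where any discrete torsion is included in the action of $f$. The $q^0$ term of $\phi$ is
\begin{equation}
\Pi(A)=\sum_{p,\bar p}(-1)^{p-\bar p}\,h_{p,\bar p}\,A^{p-1}\ .
\end{equation}
We define $\Pi_\theta$ and $\Pi^{(k)}$ in the same way from $P_\theta$ and $P^{(k)}$.

The elliptic genus of any compact $c=6$ theory has the modular transformations of a Jacobi form of weight $0$ and index $1$ \cite{KYY}. With $A=e^{2\pi iz}$, the coefficient of $z^2$ in $e^{\pi^2z^2E_2/3}\phi$ is therefore a modular form of weight two for ${\rm SL}(2,\Z)$, and so vanishes. Its constant term gives the known sum rule \cite{ASY}
\begin{equation}\label{sumrule}
\sum_lc(0,l)\,\bigl(l^2-\tfrac16\bigr)=0\ .
\end{equation}

\subsection{The symmetric orbifold}

We define the single-particle elliptic genus as the sum over the states with $\bar h=\bar m$,
\begin{equation}
Z=\sum\pm A^{h+m}B^{h-m}\ ,
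\end{equation}
where the sign is the spacetime statistics. The terms with $h+m=0$ just count the states \eqref{symac}. We write $\doteq$ for equality of all other terms.

The evaluation is that of de Boer \cite{dB}, see also \cite{BCKM}. By \eqref{dict}, the coefficient of $(AB)^\beta A^{2m}$ is $\sum_{r\geq1}c(r\beta,2m-r)$. For $\beta\geq1$, the same sum taken over all $r\in\Z$ counts the seed states with $J\in2m+\Z$ and $N+\beta J+\beta^2=\beta(h+m)$. Since
\begin{equation}\label{GG}
\{G^+_\beta,G^-_{-\beta}\}=2(N+\beta J+\beta^2)\ ,
\end{equation}
these states cancel in pairs if $h+m\neq0$. The terms with $r<0$ vanish, so the sum over $r\geq1$ equals $-c(0,2m)$. Adding the terms with $\beta=0$, we obtain
\begin{equation}\label{Zsym}
Z_{\rm Sym}\doteq\Pi(A)\Bigl[\frac A{1-A}-\frac{AB}{1-AB}\Bigr]=\Pi(A)\,\frac{A(1-B)}{(1-A)(1-AB)}\ .
\end{equation}

\section{String theory}\label{sec:string}

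The world-sheet theory consists of $\mathfrak{sl}(2,\mathbb{R})_{k+2}$ and $\mathfrak{su}(2)_{k-2}$, their fermions $\psi^{\pm,3}$ and $\chi^{\pm,3}$, and the sigma model on $X$. The Cartan generators of the two supersymmetric level $k$ algebras have eigenvalues $h$ and $m$. We denote the contributions of $\psi^\pm$ and $\chi^\pm$ to them by $F_1$ and $F_2$.

\subsection{Supersymmetry}

An element $f\in G$ acts on the $\mathfrak{su}(2)$ factor as $\zeta_f^{\,m-\bar m}$. In the $g$-twisted sector this factor is therefore spectrally flowed by $\theta=\theta_g$ units, for both left- and right-movers \cite{DEG}. The orbifold is left-right symmetric, and hence free of anomalies. The flow shifts $F_2$ by $\theta$, and $J\in\Z+\theta$. It follows that
\begin{equation}
F=F_1+F_2-J
\end{equation}
is an integer in every sector, whatever the value of $k$. We can thus impose the GSO projection of the parent theory, using $(-1)^F$ together with the fermion number of $\psi^3$ and $\chi^3$.

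Spectral flow by $\sigma$ units with respect to $F$ acts as
\begin{equation}\label{flow}
(F_1,F_2,J)\to(F_1+\sigma,F_2+\sigma,J-2\sigma)\ ,\qquad L_0\to L_0+\sigma F+2\sigma^2\ ,
\end{equation}
and shifts both $h$ and $m$ by $\sigma$. The operator $\psi^+\chi^+\Omega^{-1}$ that generates $\sigma=1$ is $G$-invariant. We lift $G$ to the NS-R and R-NS sectors by requiring it to commute with the flows $\sigma=\pm\frac12$.

Bosonising $\psi^\pm$, $\chi^\pm$ and $(\psi^3,\chi^3)$ in terms of $H_1$, $H_2$ and $H_3$, the eight left-moving supercharges of the parent theory are \cite{GKS}
\begin{equation}
\oint dz\;e^{-\varphi/2}\,e^{\frac i2(\epsilon_1H_1+\epsilon_2H_2+\epsilon_3H_3)}\,\Omega^{\epsilon_4/2}\ ,\qquad\epsilon_i=\pm1\ ,\quad\epsilon_1\epsilon_2\epsilon_3=1\ .
\end{equation}
They transform with $\zeta_f^{(\epsilon_2+\epsilon_4)/2}$, so for $n>1$ precisely the four with $\epsilon_4=-\epsilon_2$ survive. The branching of their OPE with a twisted state involves $F_2$ and $J$ only through $z^{\epsilon_2(F_2-J)/2}$, from which $\theta$ drops out. They are therefore local with respect to all GSO-projected states, exactly as in the untwisted sector. The right-movers work in the same way, and we conclude that \emph{$\cN=(2,2)$ supersymmetry is preserved for every $k\geq2$}.

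The argument for odd $k$ in \cite{DEG} imposes integrality on a charge containing the full spin $m$, which is shifted by $k\theta/2$. The supercharges, however, only see its fermionic part $F_2$.

\subsection{Physical states}

Short strings lie in the flowed discrete representations ${\cal D}^{+,w}_j$ with $\frac12<j<\frac{k+1}2$ and $w\geq0$. The labels $(j,w)$ are the same for left- and right-movers \cite{MO}, and we combine them into
\begin{equation}
L=2j-1+kw\ ,\qquad L>0\ ,\quad L\notin k\Z\ ,\quad w=\lfloor L/k\rfloor\ .
\end{equation}
Long strings lie in the flowed continuous representations, and have $h\geq(k-1)^2/4k$ \cite{SW}.

The two Cartan currents and their fermions form a free $\mathbb{R}^{1,1}$ theory with momentum $(h,m)$. Its commutant is a unitary transverse theory with $c=12$. For non-zero momentum, the no-ghost theorem \cite{Pol} identifies the physical states with the transverse states of weight
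\begin{equation}\label{shell}
\Delta_\perp=\frac12+\frac{h^2-m^2}k
\end{equation}
that obey the GSO projection. In the NS sector this means that $F$ is odd.

The R sector needs more care, as was emphasised in \cite{EGMR}. For light-like momentum the Dirac equation fixes the chirality of the zero modes of $\psi^3,\chi^3$, with opposite results for $h=m$ and $h=-m$. For $h\neq\pm m$ the transverse supercharge exchanges even and odd $F$, and either parity may be used. The rule is therefore that $F$ is even if $h+m\neq0$, and odd if $h+m=0$. The overall sign is that of the parent theory, whose R-sector chiral primaries have $J=0$ \cite{KLL}.

At $h=m=0$ the no-ghost theorem does not apply. As usual we keep there the state $\psi^-_{-1/2}|j=1\rangle$, from which the spacetime identity and currents are built \cite{KS}. This convention only concerns states with $h=0$ or $\bar h=0$.

In the R sector we have $\Delta_\perp-\frac12=H_{\rm sl}+H_{\rm su}+N$, where the first two terms are the Hamiltonians of the two supersymmetric cosets. Consider a state of ${\cal D}^{+,w}_j$ with $h=\frac L2+\nu$, whose level before the flow is $N_1$. Then $\nu\in\Z$, $N_1\geq\max(0,-\nu)$, and
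\begin{equation}\label{Hsl}
H_{\rm sl}=-\frac{L^2}{4k}+N_1-w\nu+\frac{h^2}k=N_1+\frac{\nu\,(L-kw+\nu)}k\ .
\end{equation}
Because $0<L-kw<k$, this is positive unless $\nu=N_1=0$. There is thus a unique ground state for each $L$, and it has
\begin{equation}\label{gs1}
2h=L\ ,\qquad F_1=-\tfrac12-\lfloor L/k\rfloor\ .
\end{equation}
The continuous representations with $j=\frac12+is$ have $H_{\rm sl}\geq s^2/k$, and contain no normalisable ground states.

The states with $H_{\rm su}=0$ are the Ramond ground states of the $\cN=2$ minimal model \cite{LVW}. There is one for each integer $\lambda\notin k\Z$, and it lies in the representation of spin $\ell$ with $\lambda\equiv\pm(2\ell+1)$ mod $2k$. After the flow by $\theta$ it has
\begin{equation}\label{gs2}
2m=\lambda+k\theta\ ,\qquad F_2=\tfrac12+\lfloor\lambda/k\rfloor+\theta\ .
\end{equation}

\subsection{BPS states}

For $h=m$, eq.~\eqref{shell} requires $\Delta_\perp=\frac12$. Let us first list all R-sector ground states with $h=m$, ignoring the GSO projection. By \eqref{gs1} and \eqref{gs2} they are labelled by $L$ with $L-k\theta\in\Z\setminus k\Z$, and by a ground state of $X$ with charge $a$. They have
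\begin{equation}
F=\theta-a-\delta\ ,\qquad\delta=\lfloor L/k\rfloor-\lfloor L/k-\theta\rfloor\in\{0,1\}\ .
\end{equation}
Using \eqref{arange}, and $\delta=0$ for $\theta=0$, we see that $F\in\{-1,0,1\}$.

If $F=0$, the state is physical. If $F=\pm1$, the flow \eqref{flow} with $\sigma=-F/2$ turns it into a physical NS state. Conversely, a physical NS state with $h=m$ flows under $\sigma=-\frac12{\rm sign}(F)$ to an R state of weight $\Delta_\perp=1-|F|/2$. Unitarity forces $|F|=1$, so the image is a ground state. Hence every ground state gives exactly one chiral primary, there are no others, and
\begin{equation}\label{weight}
2h=L-F=L+\delta-\theta+a\ .
\end{equation}

It remains to find the values of $L+\delta$. For $\theta=0$ these are the positive integers $r\notin k\Z$. For $\theta\neq0$, the points of $\Z+k\theta$ between $kw$ and $k(w+1)$ are $kw+\theta_k+i$ with $0\leq i\leq k-1$, or $0\leq i\leq k-2$ if $\theta$ is resonant. The point $kw+k\theta$ is excluded, and $\delta=1$ precisely for the points below it. Adding $\delta$ thus fills the hole and vacates the lowest point. We get $L+\delta=\theta_k+r$ with $1\leq r-kw\leq k-1$, or $1\leq r-kw\leq k-2$ in the resonant case.

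Chiral left- and right-movers share $L$, and then automatically have the same $\ell$. On the R-R ground state $m=\bar m$, so $G$ acts only on the $X$ factor, and the flows commute with $G$. The statistics is $(-1)^{F+\bar F}=(-1)^{a-\bar a}$. The complete chiral-chiral spectrum is therefore
\begin{equation}\label{stringcc}
\boxed{\ \sum_\theta(t\bt)^{\theta_k-\theta}P_\theta(t,\bt)\sum_{r}(t\bt)^{r-1}\ }
\end{equation}
where $r\geq1$, $r\not\equiv0$ mod $k$, and in addition $r\not\equiv-1$ mod $k$ if $\theta$ is resonant. For $k\equiv1$ mod $n_*$ this is \eqref{symcc} without the cycle lengths divisible by $k$. The same gaps occur in the parent background, where they are attributed to the long strings \cite{SW,AGS}.

Antichiral left-movers are found by reversing the signs of $m$, $F_2$ and $J$, and so have $\lambda=-L-k\theta$. A chiral right-mover has $\bar\lambda=L-k\theta$, and the two spins $\ell$ agree only if $\lambda\equiv\pm\bar\lambda$ mod $2k$. The upper sign needs $L\in k\Z$, which is excluded, and the lower sign needs $\theta=0$. For $\theta=0$ the antichiral state is the bottom component of the $\mathfrak{su}(2)$ multiplet whose top component is the chiral state \eqref{weight}. It therefore transforms with the extra factor $\zeta_f^{-(r+a)}$. This reproduces \eqref{symac} for every $k$, again without the $r\in k\Z$.

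\subsection{Elliptic genus}

Next we combine the chiral right-movers with arbitrary left-movers. We shall show that the short strings give
\begin{equation}\label{Zstring}
\boxed{\ Z_{\rm string}\doteq\Pi^{(k)}(A)\,\frac{A(1-B)}{(1-A)(1-AB)}\qquad\text{for }h\leq\frac{k-1}4\ }
\end{equation}
The terms with $h+m=0$ were matched in the previous subsection, since the gaps start only at $h=\frac{k-1}2$. If $P^{(k)}=P$, eq.~\eqref{Zstring} thus gives complete agreement with \eqref{Zsym} in this range. The long strings, which can contribute non-holomorphic terms \cite{EGMR}, are absent for $h<(k-1)^2/4k$.

The sectors with $w\geq1$ do not reach the range in \eqref{Zstring}, see Appendix~\ref{app:trace}. For $w=0$, put $\theta=\theta_g$, $\zeta=\zeta_f$, $u=\zeta q^\theta$, and
\begin{gather}
\vartheta(z)=(z^{-1/2}-z^{1/2})\prod_{i\geq1}(1-zq^i)(1-q^i/z)\ ,\\
E=A^{-\theta}\,\phi_{g,f}(q,A)\,\frac{\vartheta(B)\,\vartheta(B/u)}{\vartheta(AB)\,\vartheta(B/(Au))}\ .\label{E}
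\end{gather}
We expand $E$ first in $q$, where only non-negative powers occur, and then in $AB$. The coefficient of $q^N$ is denoted by $E_N$. In Appendix~\ref{app:trace} we show that the pair $(g,f)$ contributes, with weight $1/|G|$,
\begin{equation}\label{master}
\sum_{\substack{0<L<k\\ L\in\Z+k\theta}}\ \sum_\pm\ \sum_{L'}\pm\,A^{\frac{L+L'}2}\,(B/\zeta)^{\frac{L-L'}2}\,E_{(L^2-L'^2)/4k}\ ,
\end{equation}
where $L'-k\theta\equiv\pm(L-k\theta)$ mod $2k$. The excluded value $L=k\theta$ does no harm here, since its two signs cancel. As $|L'|\leq L<k$, only two terms survive for each $L$. These are $L'=L$ with the upper sign, and $L'=2k\theta-L$ with the lower sign, the latter requiring $L\geq k\theta$.

\subsubsection*{The sectors with $\theta=0$}

Let $b=B/\zeta$, and let $\Pi_{g,f}$ be the $q^0$ term of $\phi_{g,f}$. Then \eqref{master} becomes
\begin{equation}
\Pi_{g,f}(A)\,\frac{(1-B)(1-b)}{(1-AB)(1-b/A)}\sum_{L=1}^{k-1}(A^L-b^L)\ .
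\end{equation}
Extending the sum to infinity only adds terms with $h\geq\frac{k-1}2$, and turns it into $(A-b)/((1-A)(1-b))$. The dependence on $b$ then cancels. Averaging over $(g,f)$ gives \eqref{Zstring} with $\Pi_0$ in place of $\Pi^{(k)}$.

\subsubsection*{The sectors with $\theta\neq0$}

Now $E_0=A^{1-\theta}\,\Pi_{g,f}(A)\,(1-B)/(1-AB)$. The terms with $L'=L$ give $E_0\sum_LA^L$, and the sum may again be extended to infinity. It starts at $L=\theta_k$, so after averaging we obtain \eqref{Zstring} with $A^{\theta_k-\theta}\Pi_\theta$ in place of $\Pi^{(k)}$.

The other terms describe massive string states. They begin near $h=k\theta/2$, which can lie well inside our range, but they cancel among themselves. To see this we write $E=(1-\zeta q^\theta/B)\,\tilde E$, where the first factor comes from $\vartheta(B/u)$. With $i=L-k\theta$ the sum telescopes,
\begin{equation}\label{tele}
-A^{k\theta}\sum_{i=0}^R(B/\zeta)^iE_{\theta i}=-A^{k\theta}(B/\zeta)^R\,\tilde E_{\theta R}\ .
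\end{equation}
Here $R$ is the largest integer below $k(1-\theta)$. The right-hand side contains only terms with $h\geq\frac k4-\frac1{4k}$, see Appendix~\ref{app:trace}. This completes the derivation of \eqref{Zstring}.

\section{The condition on the flux}\label{sec:flux}

Let us fix $k$ mod $n$ and take $k$ large. The gaps then move off to infinity, and \eqref{stringcc} becomes $P^{(k)}/(1-t\bt)$. We ask whether this is the chiral spectrum of the symmetric orbifold of some compact unitary $\cN=(2,2)$ CFT $M$, of any central charge $c$. By \cite{DMVV} this means that
\begin{equation}\label{hyp}
\frac{P^{(k)}(t,\bt)}{1-t\bt}=\frac{P_M(t,\bt)}{1-(t\bt)^{c/6}}\ .
\end{equation}

\subsection{Resonant sectors}

Set $\bt=1$. Charge conjugation in the R-R sector of $M$ gives $P_M(1/t)=t^{-c/3}P_M(t)$, and then \eqref{hyp} implies
\begin{equation}
P^{(k)}(1/t)=t^{-1-c/6}P^{(k)}(t)\ .
\end{equation}
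The lowest and highest powers in $P^{(k)}$ are $t^0$ and $t^2$. Thus $c=6$ and $P_M=P^{(k)}$, and the coefficients of $t^0$ and $t^2$ must be equal.

The sectors with $\theta=0$ contribute equally to these two coefficients, and the other non-resonant sectors contribute to neither. A resonant sector contributes nothing to $t^0$, while each of its states with $a=\theta$ contributes to $t^2$. Charge conjugation maps $(\theta,a)$ to $(1-\theta,-a)$, so such a state exists as soon as some resonant $P_\theta$ is non-zero. In that case \emph{no symmetric orbifold has the BPS spectrum of the string}.

This argument allows for discrete torsion, and it completes the analysis for $n=2$. Either $P_{1/2}=0$ and every $k$ works, or $P_{1/2}\neq0$ and precisely the odd $k$ work.

\subsection{The general case}

We now derive \eqref{crit}, assuming that there is no discrete torsion and that $n\geq2$. Then $P_\theta\neq0$ if and only if some $g$ with $\theta_g=\theta$ has a fixed point. If a prime divides both $k$ and $n_*$, a suitable power of such a $g$ is resonant and still has a fixed point. Hence $\gcd(k,n_*)=1$ is necessary. Since $P^{(k)}$ depends only on $k$ mod $n_*$, we may replace $k$ by an integer $\kappa$ in the same class with $1\leq\kappa<n$ and $\gcd(\kappa,n)=1$. If (i) fails, then $\kappa\neq1$.

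Next, $P$ is unchanged if we replace $(X,G)$ by $(X',\Z_n)$. If $G_0$ acts freely, the two orbifolds coincide. Otherwise $X'$ is a K3 surface with a non-symplectic automorphism of finite order, so that $X'$ and $X$ are projective. We can then use Batyrev's theorem \cite[Theorem 7.5]{Bat}: the orbifold Hodge polynomial, taken with signs, equals the stringy $E$-function of the pair consisting of the quotient and its weighted branch divisor. The map $X'/\Z_n\to X/G$ is a crepant birational map of such pairs, and so preserves this function.

Suppose that no element of $\Z_n$ has an isolated fixed point. Then every non-trivial $g$ fixes only curves, and has age $\theta_g$. The elements $g$ and $g^\kappa$ have the same fixed locus, so $(t\bt)^{\theta_\kappa-\theta}P_\theta=P_{\theta_\kappa}$ and $P^{(\kappa)}=P$. This is case (ii).

Suppose finally that $\kappa\neq1$ and that there is an isolated fixed point. Write $\Pi^{(\kappa)}=\sum_lc^{(\kappa)}(l)A^l$. If \eqref{hyp} holds, both $\Pi$ and $\Pi^{(\kappa)}$ satisfy \eqref{sumrule}. They have the same value at $A=1$, and hence
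\begin{equation}\label{Ddef}
D=\sum_l\bigl(c^{(\kappa)}(l)-c(0,l)\bigr)\,l^2
\end{equation}
must vanish. However, we show in Appendix~\ref{app:D} that $D>0$. This establishes \eqref{crit}.

\subsection{Examples}

All dihedral models in Tables 1 and 2 of \cite{DEG} have $P_{1/2}\neq0$. They are therefore supersymmetric for all $k$, but have the spectrum of a symmetric orbifold only for odd $k$. For instance, $(\mathbb{T}^2/\Z_2)^2$ at even $k$ gives $P^{(k)}=1+26\,t\bt+9(t\bt)^2$, which violates Poincar\'e duality.

For the example of Section~\ref{sec:ex} with $k\equiv2$ mod $3$, Poincar\'e duality holds. However, $D=18\,(\frac49-\frac19)=6$, so that no $c=6$ CFT has these Hodge numbers. Coprimality of $k$ and $n$ is thus not sufficient in general.

Case (ii) is realised by the quartic K3 surface $x_0^4=f_4(x_1,x_2,x_3)$, with $\Z_4$ acting on $x_0$. The fixed locus is a curve of genus three, and all odd $k$ match the symmetric orbifold of $X/\Z_4$.

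\section{Conclusions}\label{sec:concl}

We have extended the $\cN=(2,2)$ dualities of \cite{DEG} to all finite groups of holomorphic isometries of $\mathbb{T}^4$ and K3. The BPS spectrum and the elliptic genus are given at finite flux by \eqref{stringcc} and \eqref{Zstring}. Supersymmetry places no condition on $k$. A symmetric orbifold with the same BPS spectrum, on the other hand, exists precisely under the condition \eqref{crit}.

Two limitations should be kept in mind. With discrete torsion and $n>2$, we have only shown that (i) is sufficient and that resonant sectors must contain no ground states. Also, our criterion is the one used in \cite{DEG}, namely equality of the BPS spectra. It does not address the possibility that BPS states pair up along a marginal deformation.

The main open problem is to identify the duals of the supersymmetric backgrounds that violate \eqref{crit}, for which \eqref{stringcc} is a prediction. It would also be interesting to find the condition \eqref{crit} in a brane construction. For the Enriques surface a restriction to odd fivebrane charge was found in \cite{AJZ}. It is not visible in our perturbative spectrum, since $n_*=1$ in that case.

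\appendix

\section{The left-moving trace}\label{app:trace}

\subsection*{Derivation of \eqref{master}}

We pass to Green-Schwarz variables. Bosonise $\psi^\pm$, $\chi^\pm$ and the R-current of $X$, and define
\begin{equation}
J'=F_1+F_2\ ,\qquad s_\pm=\tfrac12(F_1-F_2\pm J)\ .
\end{equation}
The inverse is $2F_{1,2}=J'\pm(s_++s_-)$ and $J=s_+-s_-$, and we have $F=2F_1-2s_+$. The charges with $F$ odd in the NS sector or $F$ even in the R sector are therefore in bijection with
\begin{equation}
(J',s_+,s_-)\in(\Z+\theta)\times(\Z+\tfrac12)\times(\Z+\tfrac12-\theta)\ .
\end{equation}
Moreover $\frac12F_1^2+\frac12F_2^2+\frac14J^2=\frac14J'^2+\frac12s_+^2+\frac12s_-^2$. Since $J'-J=F$, the $X$ part of each state is a spectral flow image of a state of $\cH_g$ with charge $J'$. The fermions and $X$ can thus be traded for a copy of $\cH_g$ and two complex fermions with charges $s_\pm$.

These variables contribute $J'$ to $h+m$, and $s_++s_-$ to $h-m$. The element $f$ acts as on $\cH_g$, multiplied by $\zeta^{F_2+(J-J')/2}=\zeta^{-s_-}$. We count R states with a plus sign and NS states with a minus sign, that is, with
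\begin{equation}
(-1)^{2F_1+1}=(-1)^{J'-\theta}\,(-1)^{s_++\frac12}\,(-1)^{s_-+\theta+\frac12}\ .
\end{equation}
By the Jacobi triple product the two complex fermions then give
\begin{equation}\label{A1}
\vartheta(B)\qquad\text{and}\qquad q^{\theta^2/2}\,(B/\zeta)^{-\theta}\,\vartheta(B/u)\ .
\end{equation}
Here and below the zero-point energies are normalised so that the mass-shell condition selects $q^0$. With the two Cartan bosons removed, the characters of ${\cal D}^{+,0}_j$ and of the flowed $\mathfrak{su}(2)_{k-2}$ representation are
\begin{equation}\label{A2}
\frac{q^{-L^2/4k}(AB)^{L/2}}{\vartheta(AB)}\ ,\qquad
\frac{q^{-\theta^2/2}z^{-\theta}}{\vartheta(B/(Au))}\sum_\lambda(-1)^{\lfloor\lambda/k\rfloor}\,q^{(\lambda+k\theta)^2/4k}\,z^{(\lambda+k\theta)/2}\ ,
\end{equation}
where $z=\zeta A/B$ and $\lambda\equiv\pm(2\ell+1)$ mod $2k$.

The chiral right-mover fixes $\ell$ through $\bar\lambda=L-k\theta$, and contributes the factor $\zeta^{-L/2}(-1)^{\theta-\bar a-\delta}$. For $w=0$ we have $(-1)^\delta=(-1)^{\lfloor\bar\lambda/k\rfloor}$. The total sign is therefore $\pm(-1)^{J'-\bar a}$ for $\lambda\equiv\pm\bar\lambda$ mod $2k$, and the trace over $\cH_g$ gives $\phi_{g,f}$. Multiplying by \eqref{A1} and \eqref{A2}, and setting $L'=\lambda+k\theta$, we arrive at \eqref{master}.

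\subsection*{The flowed sectors}

In the R sector, \eqref{shell} and \eqref{Hsl} give $N_1-w\nu\leq L^2/4k$, because $H_{\rm su}$, $N$ and $m^2$ are non-negative. Together with $N_1\geq-\nu$ this implies
\begin{equation}
h\geq\frac L2-\frac{L^2}{4k(w+1)}>\frac{kw(w+2)}{4(w+1)}\geq\frac{3k}8\qquad\text{for }w\geq1\ .
\end{equation}
In the second step we used that the middle expression increases on $kw<L<k(w+1)$. A physical NS state flows under $\sigma=-\frac12{\rm sign}(F)$ to an R state whose $L_0$ is no larger, so that the same bound applies to its image. The flow changes $h$ by $\frac12$. Hence all states with $w\geq1$ have $h>\frac{3k}8-\frac12\geq\frac{k-1}4$.

\subsection*{The remainder in \eqref{tele}}

A monomial $q^NA^\alpha B^\beta$ has $h=(\alpha+\beta)/2$. Every monomial coming from the infinite products in $\tilde E$ satisfies $h+N\geq0$. The remaining factor is $A^{1-\theta}\phi_{g,f}$, whose monomials are $q^NA^i$ with $i=1-\theta+J\in\Z$. For $i\geq0$ we again have $h+N\geq0$. For $i\leq-1$, eq.~\eqref{GG} with $\beta=1$ gives $N\geq-J-1=-i-\theta$, and so $h+N\geq\frac12-\theta$.

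Put $\varepsilon=\theta-\frac12$ and $L_*=k\theta+R$, so that $0<k-L_*\leq1$. Every term on the right-hand side of \eqref{tele} then has
\begin{align}
h&\geq\frac{L_*}2-\theta R-\max(0,\varepsilon)=\frac k4+\varepsilon(k-L_*)+k\varepsilon^2-\max(0,\varepsilon)\nonumber\\
&\geq\frac k4-|\varepsilon|+k\varepsilon^2\geq\frac k4-\frac1{4k}\ .
\end{align}

\section{Violation of the sum rule}\label{app:D}

Here $\Z_n$ acts on $X'$, faithfully on the holomorphic two-form, and some element has an isolated fixed point. We take $1<\kappa<n$ coprime to $n$, and let $1<\bar\kappa<n$ be its inverse modulo $n$. By the generator we mean the element with $\theta=1/n$. Our aim is to show that $D$, defined in \eqref{Ddef}, is positive.

\subsection*{A formula for $D$}

Let $\saw x=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw x=0$ otherwise. For $\theta\neq0$ define
\begin{equation}
e_\theta=\Pi_\theta(1)\ ,\qquad\mu_\theta=\Pi_\theta'(1)\ ,\qquad s_\theta=\theta_\kappa-\theta=\saw{\kappa\theta}-\saw\theta\ .
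\end{equation}
Thus $e_\theta$ is the Euler number of the fixed locus divided by $\Z_n$, and
\begin{equation}\label{D1}
D=\sum_{\theta\neq0}\bigl(2\mu_\theta s_\theta+e_\theta s_\theta^2\bigr)\ .
\end{equation}

The functions $W_{g,f}=\partial_A\phi_{g,f}|_{A=1}$ are permuted by ${\rm SL}(2,\Z)$ with weight one. The same holds for the Eisenstein series
\begin{equation}
{\cal E}(\theta,\theta')=\theta+\frac1{2\pi i}\,\partial_v\log\vartheta_1(v|\tau)\Big|_{v=\theta\tau+\theta'}\ ,\qquad{\cal E}(0,0)=0\ ,
\end{equation}
which are periodic in $\theta$ and $\theta'$. Their constant terms are $\saw\theta$ for $\theta\notin\Z$, and $\frac1{2i}\cot\pi\theta'$ for $\theta\in\Z$. The sum $\sum_{g,f}W_{g,f}\,{\cal E}(\kappa\theta_g,\kappa\theta_f)$ is a holomorphic modular form of weight two for ${\rm SL}(2,\Z)$, and hence vanishes. Taking its constant term gives
\begin{equation}\label{const}
\sum_{\theta\neq0}\mu_\theta\,\saw{\kappa\theta}+\frac1{2in}\sum_{f\neq1}W_{1,f}(i\infty)\cot\pi\kappa\theta_f=0\ .
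\end{equation}
Now $W_{1,f}(i\infty)$ is the difference of the supertraces of $f$ on $H^{2,*}(X')$ and $H^{0,*}(X')$. For K3 it equals $\zeta_f-\zeta_f^{-1}$. For a torus on which the generator has eigenvalues $e^{2\pi ib_i/n}$, with $0\leq b_i<n$, we must subtract $\sum_i(\zeta_f^{b_i}-\zeta_f^{-b_i})$. Using $\frac1n\sum_{j=1}^{n-1}\sin\frac{2\pi bj}n\cot\frac{\pi j}n=-2\saw{b/n}$, eq.~\eqref{const} becomes $\sum_\theta\mu_\theta\saw{\kappa\theta}=2\Psi(\bar\kappa)$, where
\begin{equation}
\Psi(x)=\begin{cases}\saw{x/n}&\text{for K3}\ ,\\ \saw{x/n}-\saw{b_1x/n}-\saw{b_2x/n}&\text{for a torus}\ .\end{cases}
\end{equation}
The same identity holds for $\kappa=1$. Inserting both into \eqref{D1}, we find
\begin{equation}\label{D2}
D=4\bigl(\Psi(\bar\kappa)-\Psi(1)\bigr)+\sum_{\theta\neq0}e_\theta\,s_\theta^2\ .
\end{equation}

\subsection*{The torus}

Since there is an isolated fixed point, $b_1$ and $b_2$ are both non-zero, and so $b_1+b_2=n+1$. Then $\Psi(1)=-\frac12$, while $\Psi(\bar\kappa)=\pm\frac12$. All fixed curves are elliptic, so $e_\theta\geq0$. The generator has no eigenvalue one, and hence has isolated fixed points. Thus $e_{1/n}>0$, and as $s_{1/n}\neq0$ we get $D>0$.

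\subsection*{K3}

For $n=3$ and $n=4$ we have $\kappa=n-1$, and we can evaluate $D$ directly. The shifts interchange the contributions of the fixed curves of $g$ and $g^{-1}$, so these drop out. The isolated fixed points are those of the generator. Each has age $1+\frac1n$, and together with its conjugate it contributes $2(1-\frac2n)>0$ to $D$.

For $n\geq5$ we use \eqref{D2}, whose first term is $4(\bar\kappa-1)/n>0$. A negative term can only come from a fixed curve $C$ whose image in the quotient has genus $\gamma'\geq2$. Let $\gamma$ be the genus of $C$, and $d$ the order of the subgroup that fixes it pointwise. Since $s_{1/2}=0$, we may assume that $d\geq3$.

Two curves of genus at least two on a K3 surface intersect, by the Hodge index theorem, whereas distinct fixed curves of the same element are disjoint. Hence $C$ is $\Z_n$-invariant, and distinct curves of this kind have coprime $d$.

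The image of $C$ in a resolution of $X'/\Z_d$ is a smooth curve of genus $\gamma$ and self-intersection $d(2\gamma-2)$. By a theorem of Hartshorne \cite{Har}, a smooth curve of genus $\gamma$ on a smooth projective surface has self-intersection at most $4\gamma+5$, unless the surface is birationally ruled over that curve. The latter is impossible here, since our surface has no holomorphic one-forms. As $d(2\gamma-2)$ is even, we obtain $(d-2)(\gamma-1)\leq4$. The Riemann-Hurwitz formula for $C\to C/\Z_n$ then gives
\begin{equation}
(d-2)\,\frac nd\,(\gamma'-1)\leq4\ .
\end{equation}
This leaves the six pairs $(d,n)$ in the table below. No two of them have the same $n$ and coprime $d$, so $C$ is unique. It contributes $-T/n$ to \eqref{D2}, where $T=2n(\gamma'-1)\sum_{j=1}^{d-1}s_{j/d}^2$. Evaluating the finitely many cases, we find
\[
\begin{array}{c|ccccccc}
(d,n)&(3,6)&(3,9)&(3,12)&(4,8)&(5,5),\ \kappa=2,3&(5,5),\ \kappa=4&(6,6)\\ \hline
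T\leq&16/3&4&16/3&8&4&8&40/3\\
4(\bar\kappa-1)\geq&16&4&16&8&4&12&16
\end{array}
\]
Thus $4(\bar\kappa-1)\geq T$, with equality possible only for $n=5,8,9$.

In these three cases the generator fixes an isolated point or a rational curve. For $n=5$ this is our assumption. For $n=8,9$ it follows from the holomorphic Lefschetz formula: the Lefschetz number $1+e^{-2\pi i/n}$ is non-zero, elliptic curves do not contribute to it, and a curve of higher genus would have $d=n>6$. This component adds a strictly positive term to $e_{1/n}s_{1/n}^2$. Hence $D>0$ in all cases.

\end{document}
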